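\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{counterexample}[equation]{Counterexample}
\newtheorem*{thrm}{Theorem}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\D}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E\,}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\One}{\mathbf1}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\begin{document}

\title{Brownian local minima without randomization,\\
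and isomorphisms of random equivalence classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsirelson proved that the Brownian local minimizers are distributed like an infinite sample. We prove that the two are isomorphic. On the line, the isomorphism can be made shift equivariant and finitary. We also replace the independence assumption by a necessary and sufficient condition. The tool is an isomorphism theorem for random classes of an arbitrary Borel equivalence relation.
\end{abstract}

\section*{Introduction}

A dense countable set has no canonical enumeration, and random sets of this kind are therefore hard to compare. Hitting probabilities, studied in \cite{He}, give only a coarse comparison. Tsirelson \cite{Ts06} calls two random sets identically distributed if some joining of their probability spaces makes them equal. He proved that a stationary random dense countable subset of $(0,1)$ with independent fragments is distributed like the set of values of an i.i.d.\ uniform sequence. The main example is the set of Brownian local minimizers. Vidmar and Warren \cite{VW} found a continuum of further examples, all with the same distribution by Tsirelson's theorem.

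The enumeration obtained in this way uses extra randomness, and for general random sets extra randomness cannot be avoided \cite[3.9, 8.7]{Ts06}. We replace the joining by an isomorphism, and on the whole line by one that respects time shifts (Corollaries \ref{cor1} and \ref{cor2}).

\begin{thrm}
(a) There is an isomorphism from the Wiener space $C[0,1]$ onto the cube $(0,1)^\infty$ with Lebesgue measure that sends almost every path to an enumeration of its local minimizers.

(b) There is an isomorphism from two-sided Brownian motion onto the Poisson point process on $\R\times(0,\infty)$ with Lebesgue intensity that sends almost every path to a configuration whose first coordinates are exactly its local minimizers. It commutes with time shifts, and both it and its inverse are finitary.
\end{thrm}

In (b), each minimizer receives a height computed from a bounded piece of the path. The resulting points are Poisson, and the path can be recovered from them. Three general results stand behind the theorem.

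\emph{Random equivalence classes} (Theorem \ref{iso}). Two identically distributed random classes of a Borel equivalence relation are isomorphic, provided neither is countable-to-one on an event of positive probability. A random class that violates this proviso has an identically distributed, nonisomorphic copy.

\emph{Random countable sets} (Theorem \ref{main1}). A random countable set is isomorphic to the infinite sample if and only if it satisfies a conditional hitting condition. Neither independence nor stationarity is assumed. This contains \cite[Theorems 6.1, 6.9, 6.11]{Ts06} in strengthened form, when combined with them.

\emph{Noises} (Theorem \ref{main2}). Part (b) holds for every stationary local random dense countable set over every noise.

The first result builds on \cite[Theorem 8.2]{Ts06}, which gives a joining; see \cite{Ja} for later work on such joinings. A joining is known to become an isomorphism after both spaces are multiplied by an interval \cite[Theorem 2.1]{BPS}. Our task is to find this interval inside the given space. We use the duality theorem of Ambrosio, Di Marino and Savar\'e \cite{ADS}, and a rounding procedure in the spirit of purification \cite{DWW}. For the third result we use markers, as introduced by Keane and Smorodinsky \cite{KS}. Finitary isomorphisms between Poisson processes, reflected Brownian motions and regenerative processes were constructed in \cite{SW,KoS,Sp}; those results do not concern a dense set that has to be preserved.

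\section{Main lemma}

All probability spaces are standard Borel spaces with Borel measures. An \emph{isomorphism} is a measure-preserving Borel bijection between Borel sets of full measure. We put $I=(0,1)$ and write $\mes$ for Lebesgue measure in any dimension.

\begin{example}
Let $F$ be a Cantor set in the circle, and let $\om$ be a uniform point of the circle. We want a function $f$ such that $\om-f(\om)\in F$ and the conditional distributions of $\om$ given $f(\om)$ are nonatomic. If $F$ consists of the numbers whose even binary digits vanish, it suffices to erase the odd digits of $\om$. For a general $F$ there is no evident formula. There is always a randomized solution $y=\om-\kappa$, where $\kappa$ is independent of $\om$ and has a nonatomic distribution on $F$. The main lemma turns such a solution into a function, at least on a set of positive measure.
\end{example}

Call a finite measure $\rho$ on a product $Y\times\Om$ \emph{spread} if almost all of its conditional measures $\rho_y$ on $\Om$ are nonatomic. If $\rho$ is spread and $\rho'\ll\rho$, then $\rho'$ is spread, because $\rho'_y\ll\rho_y$ for $\rho'$-almost all $y$.

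\begin{lemma}\label{ML}
Let $\pi$ be a spread probability measure on $Y\times\Om$, concentrated on a Borel set $K$, and let $\mu$ be its marginal on $\Om$. Then there are a probability measure $\mu_0\ll\mu$ and a Borel map $f:\Om\to Y$ such that the distribution of $(f(\om),\om)$ under $\mu_0$ is spread and concentrated on $K$.
\end{lemma}

The proof follows Claim \ref{round}. Embed $Y$ and $\Om$ as Borel sets in $\{0,1\}^\infty$. Write $\om|n$ for the first $n$ digits of $\om$, and $[c]$ for the cylinder with initial word $c$. Let $\|\rho\|_n$ be the total variation norm of the image of $\rho$ under $(y,\om)\mapsto(y,\om|n)$; it increases with $n$. For a probability measure $\rho$ put
\[
a_n(\rho)=\int\max_{c\in\{0,1\}^n}\rho_y[c]\;\rho(\D y)
=\sup_g\rho\{(y,\om):\om|n=g(y)\},
\]
where $g$ runs over Borel maps. The first expression shows that $\rho$ is spread if and only if $\inf_na_n(\rho)=0$. The second gives $|a_n(\rho)-a_n(\rho')|\le\|\rho-\rho'\|_n$.

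\begin{claim}\label{round}
Let $\rho$ be a spread probability measure, $k,n\ge1$ and $\varepsilon>0$. There is a probability measure $\rho'\ll\rho$, with the same marginal on $\Om$, such that $\|\rho'-\rho\|_n<\varepsilon$ and the digit $y_k$ is $\rho'$-a.s.\ a Borel function of $\om$.
\end{claim}

\begin{proof}
Put $p_i(\om)=\rho(y_k=i\mid\om)$ and $q(y,\om)=p_{y_k}(\om)$. Then $q>0$ a.e.\ and $\int q^{-1}\,\D\rho\le2$. Fix $N$ and take auxiliary independent variables $U_c$, $c\in\{0,1\}^N$, uniform on $I$. Define
\[
g(\om)=\One\{U_{\om|N}<p_1(\om)\},\qquad
h(y,\om)=\frac{\One\{y_k=g(\om)\}}{q(y,\om)},\qquad \rho'=h\rho .
\]
Whatever the values of the $U_c$, we have $p_{g(\om)}(\om)>0$, so the conditional mean of $h$ given $\om$ is $1$. Thus $\rho'$ has the required marginal, and $y_k=g(\om)$ holds $\rho'$-a.s.

Let $\Ex$ denote averaging over the $U_c$. We have $\Ex h=1$ and $\Ex h^2=1/q$. The variables $h(y,\om)$ and $h(y,\om')$ are independent when $\om|N\ne\om'|N$. Hence for every word $c$,
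\[
\int\Ex\Big(\int_{[c]}(h-1)\,\D\rho_y\Big)^2\rho(\D y)
\le\int\!\!\iint_{\om|N=\om'|N}
\frac{\rho_y(\D\om)\,\rho_y(\D\om')}{\sqrt{q(y,\om)q(y,\om')}}\,\rho(\D y).
\]
Without the restriction $\om|N=\om'|N$, the right side is at most $\int q^{-1}\,\D\rho\le2$. As $N\to\infty$ the domain decreases to the diagonal, which is null because $\rho$ is spread. So the right side tends to $0$. Since
\[
\|\rho'-\rho\|_n=\sum_{c\in\{0,1\}^n}\int\Big|\int_{[c]}(h-1)\,\D\rho_y\Big|\,\rho(\D y),
\]
we get $\Ex\|\rho'-\rho\|_n\to0$. Choose $N$ and the $U_c$ accordingly.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ML}]
Shrink $K$ to a compact set of positive measure. Let $\rho_0$ be the normalized restriction of $\pi$ to it, and $\mu_0$ the marginal of $\rho_0$ on $\Om$. Given a spread measure $\rho_{k-1}$, choose $n_k>n_{k-1}$ with $a_{n_k}(\rho_{k-1})\le2^{-k}$. The claim gives a spread measure $\rho_k\ll\rho_{k-1}$, with marginal $\mu_0$, such that
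\[
\|\rho_k-\rho_{k-1}\|_{n_k}\le2^{-k},\qquad y_k=g_k(\om)\quad\rho_k\text{-a.s.}
\]
Put $f=(g_1,g_2,\dots)$, and let $\rho_\infty$ be the distribution of $(f(\om),\om)$ under $\mu_0$. Under $\rho_k$ we have $y|k=f(\om)|k$, so $\rho_k\to\rho_\infty$ weakly. As $K$ is closed, $\rho_\infty(K)=1$. In particular $f$ takes values in $Y$, after a change on a null set.

Total variation is weakly lower semicontinuous, so
\[
\|\rho_\infty-\rho_{k-1}\|_{n_k}\le\sum_{j\ge k}2^{-j}.
\]
Therefore $a_{n_k}(\rho_\infty)\le3\cdot2^{-k}$, and $\rho_\infty$ is spread.
\end{proof}

\section{Random equivalence classes}

Let $V=S/E$, where $E$ is a Borel equivalence relation on a standard Borel space $S$. A \emph{random element} of $V$ is a map $X:\Om\to V$ that lifts to a Borel map $\Om\to S$. This is the setting of \cite[Sections 7, 8]{Ts06}.

Random elements $X$ on $(\Om,P)$ and $X'$ on $(\Om',P')$ are \emph{identically distributed} if $X(\om)=X'(\om')$ a.s.\ under some joining of $P$ and $P'$. By \cite[Theorem 8.2]{Ts06}, this holds if and only if their liftings fall in each $E$-saturated Borel set with equal probabilities.

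\begin{definition}
(a) $X$ and $X'$ are \emph{isomorphic} if $X'\circ\phi=X$ a.s.\ for some isomorphism $\phi:\Om\to\Om'$.

(b) $X$ is \emph{diffuse} if there is no Borel set of positive probability on which $X$ is countable-to-one.
\end{definition}

Diffuseness is preserved by isomorphisms and by changes on null sets.

\begin{theorem}\label{iso}
Identically distributed diffuse random elements are isomorphic. If $X$ is not diffuse, then it is not isomorphic to the identically distributed element $(\om,u)\mapsto X(\om)$ on $\Om\times I$.
\end{theorem}

The proof follows Proposition \ref{split}. We use two known facts.

The first is Rokhlin's theorem \cite{Ro}. If the conditional measures of $P$ given a Borel map $f:\Om\to Y$ are nonatomic, then there is $U:\Om\to I$ such that $(f,U)$ is an isomorphism onto $(Y\times I,\,f_*P\times\mes)$.

The second is the case $p=2$ of \cite[Theorem 5.1]{ADS}. For a Borel set $\Sigma$ of probability measures on a Polish space $\Om$, define
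\[
\Mod\Sigma=\inf\Big\{\int g^2\,\D P:\ g\ge0\text{ Borel},\ \int g\,\D m\ge1\text{ for all }m\in\Sigma\Big\}.
\]

\begin{theorem}[Ambrosio, Di Marino, Savar\'e]\label{ADS}
If $\Mod\Sigma>0$, there is a probability measure $\eta$ on $\Sigma$ whose barycenter $\int m\,\eta(\D m)$ has a density in $L^2(P)$.
\end{theorem}

\begin{proposition}\label{split}
$X$ is diffuse if and only if it is isomorphic to a random element of the form $(y,u)\mapsto X_0(y)$ on a product probability space $Y\times I$.
\end{proposition}

\begin{proof}
A subset of $Y\times I$ of positive measure has an uncountable vertical section. This proves the `if' part.

Let $X$ be diffuse. Give $\Om$ a Polish topology, and write $\om\sim\om'$ for the Borel relation $X(\om)=X(\om')$. Call a Borel set $A$ of positive measure \emph{good} if there is a Borel map $f$ on $A$ such that $X$ is constant on each fibre of $f$, and $P|_A$ has nonatomic conditional measures given $f$. We show that every Borel set $A$ of positive measure contains a good set.

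Let $\Sigma$ be the Borel set of all nonatomic probability measures $m$ with $m(A)=1$ and $(m\times m)(\sim)=1$. Suppose $\Mod\Sigma=0$. Summing admissible functions with norms at most $2^{-j}$, we get a Borel function $g\ge0$, finite $P$-a.e., with $\int g\,\D m=\infty$ for all $m\in\Sigma$. For some $M$ the set $A\cap\{g\le M\}$ has positive measure. Since $X$ is diffuse, this set meets some class in an uncountable Borel set. The latter carries a nonatomic probability measure $m$. Then $m\in\Sigma$ and $\int g\,\D m\le M$, a contradiction.

So Theorem \ref{ADS} provides $\eta$. The measure $\pi(\D m\,\D\om)=\eta(\D m)\,m(\D\om)$ is spread, and its marginal on $\Om$ is absolutely continuous with respect to $P$. It is concentrated on the Borel set
\[
K=\big\{(m,\om)\in\Sigma\times A:\ m\{\om':\om'\sim\om\}=1\big\}.
\]
If $(m,\om)$ and $(m,\om')$ both belong to $K$, then $\om\sim\om'$. Take $\mu_0$ and $f$ from Lemma \ref{ML}. On the set
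\[
\{\om:\ \D\mu_0/\D P(\om)>0,\ (f(\om),\om)\in K\}\subset A
\]
the measures $P$ and $\mu_0$ are equivalent, so this set is good.

By exhaustion, almost all of $\Om$ is a countable disjoint union of good sets $A_i$, with maps $f_i$. Put $f=(i,f_i)$ on $A_i$. Rokhlin's theorem identifies $\Om$ with $Y\times I$, and $X$ is constant on vertical sections of a set of full measure. By Fubini's theorem there is $u_0$ such that $X(y,u)=X(y,u_0)$ almost everywhere. Take $X_0=X(\cdot,u_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
The second statement holds because the element on $\Om\times I$ is diffuse.

For the first, we may assume by Proposition \ref{split} that $X=X_0(y)$ on $Y\times I$ and $X'=X'_0(y')$ on $Y'\times I$. Take a joining $J$ on $Y\times Y'$ under which $X_0(y)=X_0'(y')$. Both projections of $(Y\times Y'\times I,\,J\times\mes)$, to $Y$ and to $Y'$, have nonatomic conditional measures. By Rokhlin's theorem this space is isomorphic to $Y\times I$ by a map preserving $y$, and to $Y'\times I$ by a map preserving $y'$. Compose the two isomorphisms.
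\end{proof}

\section{Random countable sets}

Now let $S\subset I^\infty$ consist of the sequences with distinct terms, and write $\{u\}=\{u_1,u_2,\dots\}$. A \emph{random countable set} is a random element $X=\{X_1,X_2,\dots\}$ of the quotient of $S$ by the relation $\{u\}=\{u'\}$. The \emph{infinite sample} is $u\mapsto\{u\}$ on $(S,\mes)$. A random countable set is \emph{uniform} if it is distributed like the infinite sample. The same terms apply to other intervals.

Both proofs in this section use Baire category in the space of enumerations, a device of Vaught \cite{Va}.

\begin{lemma}\label{unifdiff}
Every uniform random countable set is diffuse.
\end{lemma}

\begin{proof}
Suppose that $X$ is countable-to-one on a Borel set $A$ with $P(A)>0$. The Borel set $\{(u,\om)\in S\times A:\{u\}=X(\om)\}$ has countable sections over $S$. By the Lusin--Novikov theorem \cite[18.10]{Ke}, its projection $D\subset S$ is Borel, and it has a Borel uniformization $a:D\to A$. The joining of $X$ with the sample shows that $\mes D\ge P(A)>0$.

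The Polish group $G$ of all permutations of the indices acts by $(u\gamma)_k=u_{\gamma(k)}$ and preserves $D$. For $u\in D$ put $z(u)=(X_k(a(u)))_k$. Then $z(u)$ enumerates $\{u\}$, and $z$ takes countably many values on each orbit.

Let $G_n$ be the subgroup fixing $1,\dots,n$. Let $D_n$ consist of those $u\in D$ for which $\delta\mapsto z(u\delta)$ is constant on a comeager subset of $G_n$, and call this constant $z_n(u)$. The graph of $z_n$ is Borel by \cite[16.1]{Ke}, so $D_n$ and $z_n$ are Borel. Both are $G_n$-invariant.

For $u\in D$, one of the countably many level sets of $\gamma\mapsto z(u\gamma)$ is nonmeager. It is therefore comeager in some coset $\gamma_0G_n$, where $\gamma_0$ may be taken to move finitely many indices. Thus $u\gamma_0\in D_n$. There are countably many pairs $(\gamma_0,n)$, and $\gamma_0$ preserves Lebesgue measure. Hence $\mes D_n>0$ for some $n$.

By the Hewitt--Savage law, applied conditionally on $u_1,\dots,u_n$, the map $z_n$ agrees a.e.\ on $D_n$ with a function of $u_1,\dots,u_n$. But $u_{n+1}$ is one of the terms of $z_n(u)$. This has probability $0$, a contradiction.
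\end{proof}

Write $X^{(n)}$ for the set of $n$-tuples of distinct points of $X$; the set $X^{(0)}$ consists of the empty tuple. For $B\subset I^m$ and $x\in I^n$ with $n<m$, let $B_x\subset I^{m-n}$ be the section.

\begin{definition}\label{hit}
$X$ satisfies the \emph{conditional hitting condition} if for all $n\ge0$ and all Borel $B\subset I^{n+1}$, almost surely every $x\in X^{(n)}$ satisfies
\[
B_x\cap\big(X\setminus\{x_1,\dots,x_n\}\big)\ne\emptyset
\quad\Longleftrightarrow\quad\mes B_x>0 .
\]
\end{definition}

The case $n=0$ is condition (6.2) of \cite{Ts06}. Independence serves there to transfer that condition to conditional distributions, so the idea behind the next proposition is present in the proof of \cite[Theorem 6.1]{Ts06}. The argument below is different and needs no selectors.

\begin{proposition}\label{char}
$X$ is uniform if and only if it satisfies the conditional hitting condition.
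\end{proposition}

\begin{proof}
The infinite sample satisfies the condition: fix the indices of the points $x_1,\dots,x_n$, and note that the remaining points are an independent infinite sample. The condition passes through joinings, so it holds for all uniform sets.

For the converse, induction and Fubini's theorem extend the condition to Borel sets $B\subset I^m$ with $m>n$. Almost surely, for all $x\in X^{(n)}$,
\begin{equation}\label{ext}
x\text{ extends to a tuple in }X^{(m)}\cap B\quad\Longleftrightarrow\quad\mes B_x>0 .
\end{equation}

For a countably infinite set $\Lambda\subset I$ and $x\in\Lambda^{(n)}$, let $N(\Lambda,x)\subset S$ be the set of enumerations of $\Lambda$ that begin with $x$. Give it the product topology, with $\Lambda$ discrete. It is a Polish space, and the sets $N(\Lambda,y)$ with $y$ extending $x$ form a base. For Borel $A\subset S$, write $\Lambda,x\Vdash A$ if $A$ is comeager in $N(\Lambda,x)$.

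Call $A$ \emph{tame} if there are Borel sets $A_n\subset I^n$, $n\ge0$, with the following property. For \emph{every} $X$ satisfying the conditional hitting condition, almost surely, for all $n$ and all $x\in X^{(n)}$,
\[
X,x\Vdash A\quad\Longleftrightarrow\quad x\in A_n .
\]

A set $A=\{u:u_k\in B\}$ with $B\subset I$ Borel is tame. For $n\ge k$ take $A_n=\{x:x_k\in B\}$. For $n<k$, by \eqref{ext}, take $A_n=I^n$ if $\mes B=1$ and $A_n=\emptyset$ otherwise.

Countable intersections of tame sets are clearly tame. Finally, let $A$ be tame. By the Baire property, $X,x\Vdash S\setminus A$ if and only if no tuple $y$ extending or equal to $x$ satisfies $X,y\Vdash A$. By \eqref{ext}, this is equivalent to
\[
x\notin A_n\quad\text{and}\quad\mes(A_m)_x=0\ \text{ for all }m>n,
\]
which is a Borel condition on $x$. So the complement of $A$ is tame, and all Borel sets are tame.

Take $A$ saturated and $n=0$. The probability that the enumeration of $X$ falls in $A$ is $1$ if $A_0\ne\emptyset$ and $0$ otherwise. It is thus the same for $X$ as for the infinite sample. Apply \cite[Theorem 8.2]{Ts06}.
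\end{proof}

\section{Noises and markers}

We follow \cite[Definitions 3d1, 2e2]{Ts04}. A \emph{noise} is a probability space $(\Om,\F,P)$ with a measure-preserving Borel flow $(\theta_h)_{h\in\R}$ and sub-$\sigma$-fields $\F_{s,t}$, $s<t$. These contain the null sets and together generate $\F$. For $r<s<t$, the fields $\F_{r,s}$ and $\F_{s,t}$ are independent and generate $\F_{r,t}$. Also $\theta_h^{-1}\F_{s,t}=\F_{s+h,t+h}$. We write $\F_{s,\infty}$ for the join of the $\F_{s,t}$.

A random dense countable set $X\subset\R$ is \emph{stationary and local} if $X\circ\theta_h=X-h$ a.s.\ for each $h$, and each $X\cap(s,t)$ has an $\F_{s,t}$-measurable enumeration. Then $P(t\in X)$ does not depend on $t$, so it is $0$; in particular the noise is nontrivial. Each $X\cap(s,t)$ satisfies the independence and stationarity conditions of \cite[4.2, 6.8]{Ts06}, and is therefore uniform by \cite[Theorem 6.9]{Ts06}.

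\begin{definition}
A \emph{flow isomorphism} between noises is an isomorphism $\Phi:\Om\to\Om'$ such that $\Phi\circ\theta_h=\theta'_h\circ\Phi$ a.s.\ for each $h$. It is \emph{finitary} if for all $s<t$ there are events $A_n\in\F_{-n,n}$, covering almost all of $\Om$, such that $\One_{A_n}\cdot(g\circ\Phi)$ is $\F_{-n,n}$-measurable for every $\F'_{s,t}$-measurable $g$.
\end{definition}

A composition of finitary maps is finitary. Indeed, take events $A'_m$ for the second map and $(s,t)$, and events $A_{n,m}$ for the first map $\Phi$ and $(-m,m)$. Then use $\bigcup_m(A_{n,m}\cap\Phi^{-1}A'_m)$.

\begin{lemma}\label{path}
Every noise can be realized on $\Om=C(\R,\R^\infty)$, with the shift flow, in such a way that for some numbers $\ell_k>0$ each $\F_{s,t}$ is generated mod $0$ by the values $\om_k(r)$, $s\le r\le t-\ell_k$.
\end{lemma}

\begin{proof}
For each rational $\ell>0$ choose countably many bounded Borel functions $f$ that generate $\F_{0,\ell}$. For each such $f$ and each $j\ge1$, take as a coordinate the continuous process
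\[
\xi(t)=j\int_0^{1/j}f\circ\theta_{t+r}\,\D r ,
\]
with $\ell_k=\ell+1/j$. The map $t\mapsto f\circ\theta_t$ is continuous in $L^2$. Hence $\xi(t)$ is $\F_{t,t+\ell_k}$-measurable, and both $\xi(t)$ and $\xi(t-1/j)$ tend to $f\circ\theta_t$ as $j\to\infty$. So for rational $\ell\in(\frac{t-s}2,t-s)$, the values in the statement generate a field containing $\F_{s,s+\ell}$ and $\F_{t-\ell,t}$. This field is $\F_{s,t}$. The coordinates together generate $\F$, so they define an isomorphism onto the path space that commutes with shifts.
\end{proof}

From now on noises have this form. For a product of two noises we use the coordinates of both factors.

Let $W=C([0,\infty),\R^\infty)$. For $s<t\le\infty$ define the \emph{piece} $\om[s,t]\in W$ as follows. Its $k$-th coordinate is $r\mapsto\om_k(\min(s+r,t-\ell_k))$ if $s+\ell_k\le t$, and is zero otherwise. Pieces of one-sided paths are defined in the same way. The piece $\om[s,t]$ is jointly Borel in $(\om,s,t)$ and generates $\F_{s,t}$. Identically,
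\[
(\om[s,t])[a,b]=\om[s+a,s+b]\qquad(0\le a<b\le t-s).
\]

\begin{lemma}\label{gaps}
For a nontrivial noise there are $k$, $n$ and $b$ with the following property. Put $c=\ell_k+1$ and $L=nc$. Almost surely the closed set
\[
Z(\om)=\{t:\ \om_k(t-jc)\ge b\text{ for }j=1,\dots,n\}
\]
is unbounded in both directions, and it misses intervals $[a,a+L+1]$ with $a$ arbitrarily negative.
\end{lemma}

\begin{proof}
Choose $k$ and $b$ with $0<P(\om_k(0)\ge b)<1$. By continuity, $p=P(\max_{[0,\delta]}\om_k\ge b)<1$ for some $\delta\in(0,1]$. Independence gives $P(0\in Z)>0$ and $P(Z\cap[0,\delta]\ne\emptyset)\le p^n$. Thus for large $n$,
\[
P(Z\cap[0,L+1]\ne\emptyset)\le\lceil(nc+1)/\delta\rceil\,p^n<1 .
\]
Apply the second Borel--Cantelli lemma to widely spaced translates of the events $\{0\in Z\}$ and $\{Z\cap[0,L+1]=\emptyset\}$.
\end{proof}

Let $\Om_0$ be the invariant Borel set of paths with these properties. Whether $t\in Z$ is determined by $\om[t-L,t]$. So we may define, for $w\in W$, the \emph{marker time}
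\[
\tau(w)=1+\min\{t\ge L:\ t\in Z(w)\}.
\]
It is a.s.\ finite, and $\tau-1$ is a stopping time. For $\om\in\Om_0$, the \emph{successor} of $s\in\R$ is
\[
s+\tau(\om[s,\infty])=1+\min\big(Z\cap[s+L,\infty)\big).
\]
Iterating gives the \emph{orbit} of $s$. A \emph{two-sided orbit} is a set $\{m_j:j\in\mathbb Z\}$ in which each $m_{j+1}$ is the successor of $m_j$.

\begin{lemma}\label{sync}
Let $\om\in\Om_0$. If $Z\cap[a,a+L+1]=\emptyset$ and $z=\min(Z\cap[a,\infty))$, then the orbit of every $s\le a+1$ passes through $z+1$. Consequently there is a unique two-sided orbit $M(\om)$. It contains all such points $z+1$, and $M(\theta_h\om)=M(\om)-h$.
\end{lemma}

\begin{proof}
Let $s'$ be the last point of the orbit not exceeding $a+1$. Its successor exceeds $a+1$, so $\min(Z\cap[s'+L,\infty))>a$. Also $z>a+L+1\ge s'+L$. Hence this minimum is $z$.

Now let $a\to-\infty$ along gaps, fast enough. The points $z+1$ tend to $-\infty$, and their orbits increase to a two-sided orbit. Any two-sided orbit passes through all these points, so it is unique, and therefore equivariant.
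\end{proof}

\section{Cycles}

Fix a noise, a stationary local set $X$ and a marker time $\tau$. Let $P^+$ be the distribution of $\om[0,\infty]$ on $W$, with the filtration $\F_t=\F_{0,t}$. Write $X\cap(0,\infty)=X^+(\om[0,\infty])$, with a fixed Borel enumeration. For each fixed $h>0$,
\begin{equation}\label{cut}
X^+(w)\cap[h,\infty)=h+X^+(w[h,\infty])\quad\text{a.s.}
\end{equation}

Put $Tw=w[\tau(w),\infty]$, and let $0=\tau_0<\tau_1<\dots$ be the orbit of $0$. The \emph{cycle} of $w$ is $C(w)=(\tau,w[0,\tau])$, and $C_j=C\circ T^j$. The \emph{cycle space} is $(0,\infty)\times W$ with the distribution of $C$.

\begin{lemma}\label{cycle}
(a) The cycles $C_0,C_1,\dots$ are i.i.d. The first $n$ generate $\F_{\tau_n}$, and all of them generate the $\sigma$-field of $W$, mod $0$.

(b) There is a random countable set $X^C$ on the cycle space such that $X^+=\bigcup_{j\ge0}(\tau_j+X^C(C_j))$ a.s., and $X^C\subset(0,\tau)$.

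(c) The random element $\widehat X=(\tau,X^C)$ on the cycle space is diffuse.
\end{lemma}

\begin{proof}
(a) For a finite stopping time $\sigma$, the path $w[\sigma,\infty]$ is distributed $P^+$ and is independent of $\F_\sigma$. This is immediate when $\sigma$ takes countably many values. The general case follows by dyadic approximation from above, since $s\mapsto w[s,\infty]$ is continuous. Each $\tau_n$ is a stopping time, and $C_0,\dots,C_{n-1}$ are $\F_{\tau_n}$-measurable. So $T$ preserves $P^+$, and the cycles are i.i.d.

We next show that no information is lost at the cut. Let $R$ be the integer with $\tau-1\le R<\tau$, and put
\[
H=(R,w[0,R]),\qquad v=w[R,\infty],\qquad h=\tau-R .
\]
Since $\tau-1$ is a stopping time, $R$ is a stopping time and $\tau$ is a function of $H$. As $R$ takes countably many values, $v$ is independent of $H$, and $(H,v)$ determines $w$ a.s. \emph{Conditionally on $H$, the cut point $h$ is constant and $v$ is distributed $P^+$.} Thus, given $H$, the path $v$ is a.s.\ a function of $v[0,h]$ and $v[h,\infty]=Tw$. Both $H$ and $v[0,h]$ are functions of $C$. Hence $(C,Tw)$ determines $w$ a.s.

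By iteration, $C_0,\dots,C_{n-1}$ and $T^nw$ determine $w$ a.s. Here $T^nw$ is independent of $\F_{\tau_n}$. So for bounded $\F_{\tau_n}$-measurable $g$,
\[
g=\Ex(g\mid C_0,\dots,C_{n-1},T^nw)=\Ex(g\mid C_0,\dots,C_{n-1}).
\]
Finally, $\tau_n\ge n$ gives $\F_{\tau_n}\supset\F_n$.

(b) Apply \eqref{cut} at $R$ and then, conditionally on $H$, at $h$. Almost surely,
\[
X^+\cap[\tau,\infty)=\tau+X^+\circ T,\qquad
X^+\cap(R,\tau)=R+\big(X^+(v)\cap(0,h)\big).
\]
By locality, $X^+\cap(0,R]$ is a function of $H$, and given $H$ the set $X^+(v)\cap(0,h)$ is a function of $v[0,h]$. So $X^+\cap(0,\tau)$ is a.s.\ constant given $C$. Identify $w$ with the independent pair $(C,Tw)$. By Fubini's theorem, fixing a suitable value of the second component gives a Borel enumeration of $X^+\cap(0,\tau)$ in terms of $C$ alone. This defines $X^C$. Now iterate the first identity.

(c) Condition the cycle space on $H$. Then $\tau$ and $X^C\cap(0,R]$ are a.s.\ constant, so $\widehat X$ and $X^C\cap(R,\tau)$ determine each other. The latter set is uniform on $(R,\tau)$ by the second identity, hence diffuse by Lemma \ref{unifdiff}. A Borel set on which $\widehat X$ is countable-to-one therefore has conditional measure $0$ for almost all $H$.
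\end{proof}

\begin{proposition}\label{transfer}
Consider two noises with stationary local sets $X,X'$ and marker times $\tau,\tau'$. If $\widehat X$ and $\widehat{X'}$ are identically distributed, then there is a flow isomorphism $\Phi$, finitary together with its inverse, such that $X'\circ\Phi=X$ a.s.
\end{proposition}

\begin{proof}
By Lemma \ref{cycle}(c) and Theorem \ref{iso}, some isomorphism of the cycle spaces carries $\widehat X$ to $\widehat{X'}$. Apply it to each cycle. By Lemma \ref{cycle}(a,b) we obtain an isomorphism $\Psi:(W,P^+)\to(W,P'^+)$ with
\[
\tau'\circ\Psi=\tau,\qquad\Psi\circ T=T'\circ\Psi,\qquad X'^+\circ\Psi=X^+\qquad\text{a.s.}
\]
Choose a Borel set $W_0$ of full measure on which $\Psi$ is injective and these identities hold. Intersecting its preimages under the powers of $T$, we ensure $TW_0\subset W_0$.

Let $\Om_1$ be the set of $\om\in\Om_0$ such that $\om[m,\infty]\in W_0$ for all $m\in M(\om)$. It is invariant. It has full measure, because a.s.\ $\om[-n,\infty]\in W_0$ for all integers $n$, and each $m\in M(\om)$ lies on the orbit of some $-n$. For $\om\in\Om_1$ define the two-sided path $\Phi(\om)$ by
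\[
\Phi(\om)[m,\infty]=\Psi(\om[m,\infty])\qquad(m\in M(\om)).
\]
The first two identities make this consistent. By Lemma \ref{sync}, $\Phi$ commutes with all shifts.

Fix $s<t$. Let $A_n$ be the event that the orbit of $-n$ meets $[t,n]$, and that there is a gap as in Lemma \ref{sync} with $a\ge L-n$ and $z+1\le s$. Then $A_n\in\F_{-n,n}$, and each $\om\in\Om_0$ belongs to $A_n$ for all large $n$. On $A_n$ the orbit of $-n$ joins $M(\om)$ no later than $s$. So, with $w=\om[-n,\infty]$,
\begin{equation}\label{local}
\Phi(\om)[s,\infty]=\Psi(w)[s+n,\infty]\qquad\text{a.s.\ on }A_n .
\end{equation}

The right side of \eqref{local} is distributed $P'^+$. Letting $n\to\infty$, we see that $\Phi$ carries $P$ to $P'$. Next, \eqref{local}, \eqref{cut} and $X'^+\circ\Psi=X^+$ show that $X'\circ\Phi$ and $X$ agree a.s.\ on $(s,\infty)$. As $s$ is arbitrary, $X'\circ\Phi=X$ a.s.

On $A_n$ we have $\tau_j(w)\in[t+n,2n]$ for some $j$. By \eqref{local} and Lemma \ref{cycle}(a), the piece $\Phi(\om)[s,t]$ is then a.s.\ a function of the first $j$ cycles of $\Psi(w)$. These are functions of the first $j$ cycles of $w$, and hence of $\om[-n,n]$. So $\Phi$ is finitary.

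Finally, $M(\om)$ is a two-sided orbit for $\Phi(\om)$ and $\tau'$. By uniqueness, $M'(\Phi(\om))=M(\om)$ a.s. Therefore the same construction, applied to $\Psi^{-1}$, gives a finitary inverse of $\Phi$.
\end{proof}

\section{Main results}

\begin{theorem}\label{main1}
For a random countable subset $X$ of $(0,1)$ on a probability space $\Om$, the following are equivalent:

(a) $X$ satisfies the conditional hitting condition;

(b) $X$ is uniform;

(c) there are i.i.d.\ uniform random variables $U_1,U_2,\dots$ on $\Om$ itself such that $X=\{U_1,U_2,\dots\}$ a.s.\ and $(U_1,U_2,\dots)$ is an isomorphism of $\Om$ onto $(0,1)^\infty$.
\end{theorem}

\begin{proof}
Proposition \ref{char} shows that (a) and (b) are equivalent, and (c) clearly implies (b). If (b) holds, then $X$ and the infinite sample are both diffuse by Lemma \ref{unifdiff}. They are isomorphic by Theorem \ref{iso}, which is (c).
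\end{proof}

\begin{corollary}\label{cor1}
Property (c) holds for every stationary random dense countable subset of $(0,1)$ that satisfies the independence condition of \cite{Ts06}. In particular it holds for the local minimizers on the Wiener space $C[0,1]$.
\end{corollary}

\begin{proof}
These sets are uniform by \cite[Theorems 6.9, 6.11]{Ts06}.
\end{proof}

\begin{theorem}\label{main2}
Let $X$ and $X'$ be stationary local random dense countable sets over noises $\N$ and $\N'$. Then there is a flow isomorphism $\Phi$ from $\N$ to $\N'$, finitary together with its inverse, such that $X'\circ\Phi=X$ a.s.
\end{theorem}

\begin{proof}
The marker times of $\N$ and $\N'$ need not have the same distribution, so we pass through products. Let $\N_0$ be white noise. Regard $X$ as a set over $\N\times\N_0$, and $X'$ as a set over $\N'\times\N_0$. We apply Proposition \ref{transfer} three times, along the chain
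\[
\N\ \longrightarrow\ \N\times\N_0\ \longrightarrow\ \N'\times\N_0\ \longrightarrow\ \N'.
\]

For the first arrow, use a marker time of $\N$ in both noises. On the product path space, both cycle elements equal $(\tau,X^+\cap(0,\tau))$. So they are identically distributed. The third arrow is treated in the same way.

For the middle arrow, use a marker time of $\N_0$ in both noises. For each integer $j\ge0$, the uniform sets $X\cap(j,j+1)$ and $X'\cap(j,j+1)$ are made equal by a joining of $\F_{j,j+1}$ and $\F'_{j,j+1}$. The product of these joinings makes $X^+$ and $X'^+$ equal. Give both sides the same independent path of $\N_0$. Then the marker times are equal too, and so are the cycle elements.
\end{proof}

\begin{corollary}\label{cor2}
Part (b) of the theorem in the Introduction holds, with the flow $w\mapsto w(h+\cdot)-w(h)$ on two-sided Wiener space. It also holds for the local extremizers, and for every dense stationary local set of \cite{VW}.
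\end{corollary}

\begin{proof}
Take for $\N$ the noise of Brownian increments. The sets in question are stationary and local over it \cite{VW}. Take for $\N'$ the Poisson process on $\R\times(0,\infty)$, with $\F'_{s,t}$ generated by the points above $(s,t)$. Its set $X'$ of first coordinates is dense, stationary and local.
\end{proof}

\section{Sharpness and final remarks}

\begin{counterexample}
The conditioning in Definition \ref{hit} cannot be dropped. There is a nonuniform set $X$ such that, for all $n\ge1$ and all Borel $B\subset I^n$, the probability that $X^{(n)}$ meets $B$ is $1$ if $\mes B>0$ and $0$ if $\mes B=0$.

Identify $I$ with the circle, up to a point, and take a dense open set $O$ with $\mes O<1$. Let $\zeta,V_1,V_2,\dots$ be independent, with $\zeta$ uniform on the circle and each $V_k$ uniform on $O$. Put
\[
X_0=\{\zeta+V_1,\zeta+V_2,\dots\},\qquad X=X_0\cup\{\zeta\}.
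\]

If $\mes B>0$, then $Q=\{z:\mes((z+O)\cap B)=0\}$ is null. Otherwise the continuous function $v\mapsto\mes(Q\cap(B-v))$ would be positive on some open set, although its integral over the dense open set $O$ is zero.

Now fix $n$ indices, and let $x$ be the corresponding tuple of points of $X_0$. The pair $(\zeta,x)$ has an absolutely continuous distribution. Given this pair, the other points of $X_0$ are i.i.d.\ uniform on $\zeta+O$. By the previous paragraph and Fubini's theorem, $X_0$ satisfies the conditional hitting condition. So $X_0$ is uniform.

It follows that $X^{(n)}$ a.s.\ meets each set of positive measure. It a.s.\ misses each null set, by absolute continuity. Yet $X$ violates Definition \ref{hit} for $B=\{(x,y):y-x\notin O\}$ at the point $x=\zeta$.
\end{counterexample}

\begin{remark}
The isomorphism of Corollary \ref{cor2} cannot be local, that is, it cannot carry each $\F_{s,t}$ onto $\F'_{s,t}$. If it did, a compensated Poisson process would be a martingale in the Brownian filtration, and all such martingales are continuous. This obstruction is already noted in the introduction of \cite{Ts06}.
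\end{remark}

\begin{remark}
Two questions are left open. We do not know whether the finitary isomorphism can have a bounded coding window. We also have not proved a version of Theorem \ref{main2} for translations of $\R^d$, $d\ge2$, since our markers use the order of the line. Theorem \ref{main1} has no such limitation. It applies to subsets of any standard space with a nonatomic probability measure, because such a space is Borel isomorphic to $(I,\mes)$.
\end{remark}

\end{document}
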